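\documentclass[11pt,a4paper]{article}

\title{\bf Growth of the top Lyapunov exponent of the Lorenz system with strong additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\<{\langle}
\def\>{\rangle}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}
\def\cJ{\mathcal{J}}
\def\cG{\mathcal{G}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\ltop{\lambda_{\rm top}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\maketitle
\vspace{-12mm}

\begin{abstract}
We study the It\^o SDE
  $$dX_t=b(X_t)\,dt+\sigma\,dW_t,\quad X_0=x\in\R^3,$$
where $b$ is the Lorenz vector field and $W_t$ is a three-dimensional Brownian motion.
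Flandoli, Gess and Scheutzow \cite{FGS17} left open whether, as numerical evidence suggests,
the top Lyapunov exponent is negative and the flow synchronizes when $\sigma$ is large.
We answer both questions in the negative. As $\sigma\to\infty$, the exponent is asymptotic
to $K\sigma^{1/5}$ with an explicit constant $K>0$, and for large $\sigma$ no two distinct
trajectories synchronize. The proof rests on a Zvonkin-type transformation of the linearized flow.
\end{abstract}

{\bf MSC2020:} 60H10, 37H15

{\bf Key words:} Lorenz system, stochastic flow, Lyapunov exponent, synchronization by noise,
Zvonkin-type transformation

\section{Introduction}

Let $b$ be a smooth vector field on $\R^d$, $\sigma>0$, and $W_t$ a standard Brownian motion
in $\R^d$. Suppose that the equation
  \begin{equation}\label{SDE}
  dX_t=b(X_t)\,dt+\sigma\,dW_t,\quad X_0=x\in\R^d,
  \end{equation}
generates a flow $X_t(x)$ with a unique stationary distribution $\mu$. The stability of its
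trajectories is measured by the top Lyapunov exponent
  \begin{equation}\label{top}
  \ltop(\sigma)=\lim_{t\to\infty}\frac1t\log\|\nabla X_t(x)\|,\quad \P\otimes\mu\mbox{-a.e.}
  \end{equation}
Noise can make different trajectories merge even though they stay apart when $\sigma=0$; the
basic example is the one-dimensional double well of Crauel and Flandoli \cite{CF98}. On compact
manifolds, Baxendale \cite{Bax91} related this effect to the sign of $\ltop$. A general theory
on $\R^d$ was developed by Flandoli, Gess and Scheutzow \cite{FGS17}. In their terminology,
synchronization (resp.\ weak synchronization) means that the weak random attractor (resp.\ the
minimal weak point attractor) is a single random point. Either property implies that
$|X_t(x)-X_t(y)|\to0$ in probability for all $x,y$.

Among the results of \cite{FGS17} is that strong noise stabilizes drifts which are strictly
contracting outside a compact set. This does not cover the Lorenz field
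  \begin{equation}\label{Lorenz}
  b(x)=\big(\alpha(x_2-x_1),\ x_1(r-x_3)-x_2,\ x_1x_2-\beta x_3\big),\quad \alpha,\beta>0,\ r\in\R.
  \end{equation}
At the end of \cite{FGS17}, the authors mention numerical evidence that for the Lorenz system
with large $\sigma$ the top exponent is negative and (weak) synchronization occurs, and they
pose this as an open problem. Simulations showing synchronization, with noise in the second
equation only, can be found in Toral et al.\ \cite{TMHP01}.

The closest rigorous results we know of concern degenerate noise. Coti Zelati and Hairer
\cite{CH21} forced only the third equation, so that the $x_3$-axis remains invariant, and proved
that strong noise destabilizes this axis and creates a second ergodic invariant measure.
Motivated by the above problem, Liu and Sun \cite{LS25} showed that weak synchronization fails for
a Lorenz system with strong degenerate noise. The elliptic equation \eqref{SDE} has no invariant
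axis and only one stationary distribution. Positive exponents have been obtained for perturbed
planar Hamiltonian systems by Baxendale and Goukasian \cite{BG02}, for the Hopf normal form by
Chemnitz and Engel \cite{CE23}, and for a class of quadratic systems including Lorenz 96 by
Bedrossian, Blumenthal and Punshon-Smith \cite{BBP22}. The last work needs a bracket condition
on the tangent directions which is uniform in the asymptotic parameter. For \eqref{Lorenz} this
condition degenerates, because the linearization of the quadratic part of $b$ preserves the
plane of tangent vectors with zero first component.

The aim of this paper is to solve the problem of \cite{FGS17} by finding the exact asymptotics
of the exponent. Put
  \begin{equation}\label{constant}
  c_*=\Big(\frac45\Big)^{\frac15}\cos\frac\pi5\;
  \frac{\Gamma(\frac15)\,\Gamma(\frac35)^2}{\Gamma(\frac25)^2\,\Gamma(\frac45)},\qquad
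  K=c_*\,\Gamma\Big(\frac65\Big)\sqrt{\frac\alpha\pi}\,\Big(\frac{2\pi\alpha^2}{1+\beta}\Big)^{\frac15}.
  \end{equation}

\begin{theorem}\label{main}
Let $\alpha,\beta>0$ and $r\in\R$, and let $X_t$ be the flow generated by \eqref{SDE} with
the drift \eqref{Lorenz}. Then
\begin{itemize}
\item[\rm(i)] $\lim_{\sigma\to\infty}\sigma^{-1/5}\ltop(\sigma)=K>0$;
\item[\rm(ii)] there is $\sigma_0<\infty$ such that, for all $\sigma\geq\sigma_0$ and all $x\neq y$,
  \begin{equation}\label{nosync}
  \lim_{\eps\to0}\limsup_{T\to\infty}\frac1T\int_0^T\P\big(|X_t(x)-X_t(y)|\leq\eps\big)\,dt=0.
  \end{equation}
In particular, $\limsup_{t\to\infty}|X_t(x)-X_t(y)|>0$ almost surely, and neither
synchronization nor weak synchronization occurs.
\end{itemize}
\end{theorem}

For the classical values $\alpha=10$, $\beta=8/3$ we have $K\approx6.3$. The constant does not
depend on $r$, so strong noise produces chaos even for $0<r<1$, when all deterministic orbits
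tend to the origin. The theorem is asymptotic: it gives no numerical value of $\sigma_0$, and it
does not exclude synchronization at intermediate intensities.

Our method comes from the theory of SDEs with singular drift. To prove quasi-invariance of the
Lebesgue measure, Luo \cite{Luo15} used the transformation of Zvonkin \cite{Zvo74}, in the form
given by Fedrizzi and Flandoli \cite{FF13}, to exchange the drift for a diffusion coefficient.
The logarithm of the Jacobian of the new flow has an It\^o expansion which is controlled by
occupation estimates, and the conclusion is then carried back to the original flow. We apply this
scheme to the length of a tangent vector. The drift to be removed is here rapidly oscillating
rather than rough, since $(x_2,x_3)$ rotates with angular velocity $x_1$, which is of order $\sigma$.

The following heuristic explains the power $1/5$. After the transformation, the first component
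of a tangent vector receives from the other two a martingale whose variance is of order
$\sigma^{-1}$ times the local time of $x_1/\sigma$ at zero. In return it shears them at rate
$\sigma$. During a time $t$ spent near the plane $x_1=0$, the gain around this loop is
$\sigma^{-1/2}t^{1/4}\cdot\sigma t$, which is of order one for $t=\sigma^{-2/5}$. One unit of
local time contains about $\sigma^{1/5}$ such periods.

We borrow several other ideas. Unequal rescaling of the components of a sheared system is the
method of Pinsky and Wihstutz \cite{PW88}. Brownian motion run at a local time appears as a limit
in Papanicolaou, Stroock and Varadhan \cite{PSV77}. The computation of an exponent from the Fourier
transform of a stationary Riccati variable goes back to Frisch and Lloyd \cite{FL60} and Halperin
\cite{Hal65}.

Section 2 reduces Theorem \ref{main} to a statement about stationary measures of the tangent
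direction and introduces the transformation. In Section 3 we pass to the limit in these measures,
solve the limit problem explicitly, and deduce the theorem.

\section{Notation and preliminary results}

Throughout, $b$ is given by \eqref{Lorenz} and $\sigma\geq2$. Positive constants $c,C$ may depend
on $\alpha,\beta,r$, on the order of a moment and on the test function in use. They do not depend
on $\sigma$ or on the measure $\nu$ below.

The quadratic part $B(x)=(0,-x_1x_3,x_1x_2)$ of $b$ satisfies $\<B(x),x\>=0$. Hence
$\<B(X_t),X_t-\sigma W_t\>=-\sigma\<B(X_t),W_t\>$, and Gronwall's lemma applied to
$|X_t-\sigma W_t|^2$ shows that $X_t(x)$ exists for all $t\geq0$ and all $x$. It is smooth in $x$.
We use the coordinates
  $$\xi=\frac{x_1}\sigma\in\R,\qquad w=\frac{x_2+i(x_3-r)}\sigma\in\C,$$
and write a tangent vector as $(p,q)\in\R\times\C$. With $Aw=\re w+i\beta\im w$ and
$b_0=\alpha(\re w-\xi)$, equation \eqref{SDE} and its linearization read
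  \begin{equation}\label{system}
  \begin{aligned}
  d\xi&=b_0\,dt+dW^1, & dw&=(i\sigma\xi w-Aw-i\beta r/\sigma)\,dt+dW^2+i\,dW^3,\\
  dp&=\alpha(\re q-p)\,dt,\quad & dq&=(i\sigma\xi q+i\sigma wp-Aq)\,dt.
  \end{aligned}
  \end{equation}
Let $\cL$ be the generator of \eqref{system}. The term $i\sigma\xi w$ does not act on
$V=1+\xi^2/\alpha+|w|^2$, and a direct computation gives
  \begin{equation}\label{Lyap}
  \cL V^n\leq-cV^n+C,\qquad |\cL V^n|\leq CV^n,\qquad n\geq1.
  \end{equation}
Thus all moments of $X_t(x)$ are bounded in time. By ellipticity there is a unique stationary
distribution $\mu$, and it has all moments. Since $\nabla b$ grows linearly, the subadditive
ergodic theorem shows that the limit \eqref{top} exists a.e.\ and in $L^1$, and is constant.

A function of a point and a nonzero tangent vector is called \emph{admissible} if it is smooth,
positively homogeneous of degree zero in the vector, and, on unit vectors, grows at most
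polynomially in the point together with each of its derivatives. We regard such functions as
functions on $\R^3\times S^2$. Let $\cM_\sigma$ be the set of probability measures $\nu$ on
$\R^3\times S^2$ which have all moments and satisfy
  \begin{equation}\label{stationary}
  \int\cL F\,d\nu=0\quad\mbox{for every admissible }F.
  \end{equation}
For $\nu\in\cM_\sigma$ we set
  $$\lambda(\nu)=\int Q\,d\nu,\qquad Q(x,e)=\<\nabla b(x)e,e\>.$$
Note that $Q=\cL\log|(p,q)|$. The first lemma is the usual Furstenberg--Khasminskii formula.

\begin{lemma}\label{FK}
There is $\nu\in\cM_\sigma$ with $\lambda(\nu)=\ltop(\sigma)$.
\end{lemma}

\begin{proof}
Choose $x$ with law $\mu$ and $e$ uniform on $S^2$, independently of each other and of $W$.
For any invertible matrix $M$, the mean of $\log|Me|$ differs from $\log\|M\|$ by at most an
absolute constant. Hence $T^{-1}\E\log|\nabla X_T(x)e|\to\ltop(\sigma)$. This expression equals
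$\int Q\,d\nu^T$, where $\nu^T$ is the average over $t\in[0,T]$ of the joint law of $X_t(x)$ and
the direction of $\nabla X_t(x)e$. All $\nu^T$ have first marginal $\mu$, and by It\^o's formula
any limit point has the required properties.
\end{proof}

The next criterion is of a type familiar from the two-point motion \cite{Bax91} and from
stochastic persistence \cite{Ben18}. We give a proof adapted to our equation.

\begin{proposition}\label{twopoint}
If $\lambda(\nu)>0$ for all $\nu\in\cM_\sigma$, then \eqref{nosync} holds for all $x\neq y$.
\end{proposition}

\begin{proof}
The difference $\Delta_t=X_t(y)-X_t(x)$ solves $\dot\Delta=\nabla b(X_t(x))\Delta+B(\Delta)$, so it
never vanishes. Put $D=|\Delta|$ and $e=\Delta/D$. As $\<B(e),e\>=0$, the process $(X_t(x),e_t,D_t)$ has
the generator
  $$\hat\cL=\cL+D\,B(e)\cdot\nabla_e+D\,Q\,\partial_D,$$
whose coefficients are smooth on $\R^3\times S^2\times[0,\infty)$. Its time-averaged laws have
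bounded moments. If \eqref{nosync} fails, they have a limit $\Pi$, along some $T_n\to\infty$, with
$\Pi(D=0)>0$. By It\^o's formula, $\int\hat\cL G\,d\Pi=0$ for smooth $G$ with polynomially
growing derivatives.

First take $G=\chi(j^{-1}\log D)F$, where $F$ is admissible and $\chi$ is smooth, equal to 1 on
$(-\infty,-2]$ and to 0 on $[-1,\infty)$. Letting $j\to\infty$, we see that
$\nu=\Pi(\,\cdot\,|D=0)$ belongs to $\cM_\sigma$. Next take $G=j\psi(j^{-1}\log D)$ with
$\psi\in C_c^\infty(\R)$ and $\psi'(0)=1$. In the limit we get $\int_{\{D>0\}}Q\,d\Pi=0$. Therefore
  $$\Pi(D=0)\,\lambda(\nu)=\int Q\,d\Pi=\lim_{n\to\infty}\frac1{T_n}\E\log\frac{D_{T_n}}{D_0}\leq0,$$
since $\E D_t$ is bounded. This contradicts $\lambda(\nu)>0$.
\end{proof}

We shall need an occupation estimate which is uniform in $\sigma$. Let
  $$H=1+|\xi|+|w|,\qquad \varrho=\sigma^{-1/3}+|\xi|\leq H.$$

\begin{lemma}\label{occupation}
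Every $\nu\in\cM_\sigma$ can be written as $\nu=\nu_\xi\,d\xi$, where the $\nu_\xi$ are finite
measures on $\C\times S^2$. For each $n\geq0$,
  \begin{equation}\label{density}
  \int H^n\,d\nu\leq C,\qquad \nu_\xi(H^n)\leq C\quad\mbox{for a.e. }\xi.
  \end{equation}
Consequently,
  \begin{equation}\label{integrals}
  \int H^n\varrho^{-1}d\nu\leq C\log\sigma,\quad \int H^n\varrho^{-2}d\nu\leq C\sigma^{1/3},\quad
  \int H^n\varrho^{-4}d\nu\leq C\sigma.
  \end{equation}
\end{lemma}

\begin{proof}
The moment bound follows from \eqref{Lyap} and \eqref{stationary}. Given
$0\leq\chi\in C_c^\infty(\R)$, let $f''=\chi$ and $f(0)=f'(0)=0$. Then $|f'|\leq\|\chi\|_{L^1}$ and
$|f(\xi)|\leq|\xi|\,\|\chi\|_{L^1}$. Applying \eqref{stationary} to $f(\xi)V^n$ yields
  $$\frac12\int\chi(\xi)V^n\,d\nu=-\int\big[f'\,(\partial_\xi V^n+b_0V^n)+f\,\cL V^n\big]\,d\nu
  \leq C\|\chi\|_{L^1}.$$
This proves the disintegration and \eqref{density}. For \eqref{integrals}, use the second bound
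in \eqref{density} on $\{|\xi|\leq1\}$ and the first one on the complement.
\end{proof}

We now introduce the Zvonkin-type transformation. To remove the drift $\alpha\re q$ from the
equation for $p$, we solve
  \begin{equation}\label{PDE}
  \tfrac12u''(\xi)+i\sigma\xi u(\xi)=-1.
  \end{equation}
A solution is
  $$u(\xi)=\sigma^{-2/3}U(\sigma^{1/3}\xi),\qquad U(\zeta)=\int_0^\infty e^{i\zeta t-t^3/6}\,dt,$$
because $\frac12U''+i\zeta U=\int_0^\infty\partial_t\big(e^{i\zeta t-t^3/6}\big)dt=-1$. All
derivatives of $U$ are bounded. Integration by parts gives $|U(\zeta)|\leq C(1+|\zeta|)^{-1}$ and
$|U'(\zeta)|\leq C(1+|\zeta|)^{-2}$. Using also Plancherel's identity, we have
  \begin{equation}\label{ubounds}
  |u|\leq\frac C{\sigma\varrho},\qquad |u'|\leq\frac C{\sigma\varrho^2},\qquad
  \int_\R|U'|^2\,d\zeta=2\pi\int_0^\infty t^2e^{-t^3/3}\,dt=2\pi.
  \end{equation}
Define the new tangent vector
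  $$v=(P,q),\qquad P=\sigma^{3/5}\big(p+\alpha\re(u(\xi)q)\big).$$
For fixed $\sigma$, this invertible linear change of variables preserves the class of admissible
functions. From now on, $S^2$ stands for the set of directions of $v$.

\begin{proposition}\label{Zvonkin}
The transformed vector satisfies
  \begin{equation}\label{SDE-new}
  dP=\Sigma\,dW^1+(a_1P+a_2)\,dt,\qquad dq=\big(i\sigma\xi q+i\sigma^{2/5}wP+a_3\big)\,dt,
  \end{equation}
where $\Sigma=\alpha\sigma^{3/5}\re(u'(\xi)q)$, the terms $a_2,a_3$ are real-linear in $q$, and
  \begin{equation}\label{coefficients}
  |\Sigma|\leq\frac{C|q|}{\sigma^{2/5}\varrho^2},\qquad |a_1|\leq\frac{CH}\varrho,\qquad
  |a_2|\leq\frac{CH|q|}{\sigma^{2/5}\varrho^2},\qquad |a_3|\leq\frac{CH|q|}\varrho.
  \end{equation}
\end{proposition}

\begin{proof}
It\^o's formula and \eqref{PDE} give
  $$d(uq)=-q\,dt+u'q\,(b_0\,dt+dW^1)+u\,(i\sigma wp-Aq)\,dt.$$
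Substituting $p=\sigma^{-3/5}P-\alpha\re(uq)$, we obtain \eqref{SDE-new} with
  \begin{gather*}
  a_1=\alpha\big(\sigma\re(iuw)-1\big),\qquad a_3=-i\alpha\sigma w\re(uq)-Aq,\\
  a_2=\alpha\sigma^{3/5}\big(b_0\re(u'q)-a_1\re(uq)-\re(uAq)\big).
  \end{gather*}
The estimates follow from \eqref{ubounds} and $\varrho\leq H$.
\end{proof}

\section{Proof of the main result}

Fix a sequence $\sigma\to\infty$ and arbitrary measures $\nu=\nu^\sigma\in\cM_\sigma$. We shall
prove that $\sigma^{-1/5}\lambda(\nu)\to K$ along a subsequence. Two scales near $\xi=0$ are involved:
  $$\eta=\sigma^{1/5}\xi,\qquad \zeta=\sigma^{1/3}\xi.$$
A function $F(w,v)$ is said to be \emph{of type} $n$ if $F(e^{it}w,P,e^{it}q)=e^{int}F(w,P,q)$ for
all real $t$, and \emph{invariant} if it is of type $0$. Define the shear $T_t$, its generator
$\cS$ and a diffusion operator $\cD$ by
  $$T_t(w,P,q)=(w,P,q+itwP),\qquad \cS F=\partial_t(F\circ T_t)|_{t=0},\qquad
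  \cD=\frac{\kappa^2}2|q|^2\partial_P^2,$$
where $\kappa=\sqrt\pi\,\alpha$. They commute with the above rotations.

Let $F(w,v)$ be admissible and of type $n$. We apply \eqref{stationary} to $\chi(\xi)F$ with
$\chi\in C_c^\infty(\R)$. By Proposition \ref{Zvonkin}, in the sense of distributions,
  \begin{equation}\label{ODE}
  \tfrac12\partial_\xi^2\nu_\xi(F)-\partial_\xi\nu_\xi\big(b_0F+\Sigma\partial_PF\big)
  +\nu_\xi\big(in\sigma\xi F+\sigma^{2/5}\cS F+\tfrac12\Sigma^2\partial_P^2F+E_F\big)=0,
  \end{equation}
where
  $$E_F=\tfrac12\Delta_wF-(Aw+i\beta r/\sigma)\cdot\nabla_wF+(a_1P+a_2)\partial_PF+a_3\cdot\nabla_qF.$$
Since $\sigma^{2/5}\varrho\geq1$, the bounds \eqref{coefficients} give $|E_F|\leq CH^j/\varrho$ for
some $j$ depending on $F$.

\begin{lemma}[Compactness]\label{compact}
There are a subsequence and rotation-invariant finite measures $m_\eta$, $\eta\in\R$, on
$\C\times S^2$, with moments bounded uniformly in $\eta$, such that the following holds. For each
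continuous invariant $F$ of polynomial growth, $m_\eta(F)$ is continuous in $\eta$ and
  \begin{equation}\label{convergence}
  \nu_{\sigma^{-1/5}\eta}(F)\to m_\eta(F)\quad\mbox{in }L^\infty_{\rm loc}(d\eta).
  \end{equation}
Moreover, with $a=(1+\beta)/2$, the $w$-marginal of $m_0$ is
  \begin{equation}\label{marginal}
  \sqrt{\frac\alpha\pi}\;\frac a\pi\,e^{-a|w|^2}\,dw.
  \end{equation}
\end{lemma}

\begin{proof}
Let $F$ be admissible and invariant, and put $f_\sigma(\eta)=\nu_\xi(F)$, $\xi=\sigma^{-1/5}\eta$.
Dividing \eqref{ODE} by $\sigma^{2/5}$, we get
  \begin{equation}\label{ODE-eta}
  \tfrac12f_\sigma''-e_\sigma'+\nu_\xi(\cS F)+g_\sigma+\tilde e_\sigma=0,
  \end{equation}
where primes are derivatives in $\eta$ and
  $$e_\sigma=\sigma^{-1/5}\nu_\xi(b_0F+\Sigma\partial_PF),\quad
  g_\sigma=\tfrac12\sigma^{-2/5}\nu_\xi(\Sigma^2\partial_P^2F),\quad
  \tilde e_\sigma=\sigma^{-2/5}\nu_\xi(E_F).$$
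By Lemma \ref{occupation} and \eqref{coefficients},
  \begin{equation}\label{errors}
  \int_{-L}^L|e_\sigma|\,d\eta\leq C\big(L\sigma^{-1/5}+\sigma^{-1/15}\big),\quad
  \int_\R|g_\sigma|\,d\eta\leq C,\quad \int_\R|\tilde e_\sigma|\,d\eta\leq\frac{C\log\sigma}{\sigma^{1/5}}.
  \end{equation}
Hence the functions $f_\sigma-2\int_0^\eta e_\sigma$ are locally bounded and their second
derivatives are locally bounded in $L^1$, uniformly in $\sigma$. They are therefore locally
equi-Lipschitz, and a subsequence of $f_\sigma$ converges in $L^\infty_{\rm loc}$ to a continuous
function. By a diagonal argument, this holds for a countable dense set of invariant functions in
$C_0(\C\times S^2)$, and then, by \eqref{density}, for all of them. The Riesz theorem provides the
measures $m_\eta$. The bounds \eqref{density} pass to the limit and extend \eqref{convergence} to
functions of polynomial growth.

To find the marginal, let $\mu_\infty$ be a limit point of the laws of $(\xi,w)$ under $\nu$.
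Dividing \eqref{stationary} by $\sigma$ gives $\int\xi\,(iw)\cdot\nabla_wf\,d\mu_\infty=0$ for
$f\in C_c^\infty(\R\times\C)$. By \eqref{density}, $\mu_\infty(\xi=0)=0$. Thus $\mu_\infty$ is
invariant under rotations of $w$. If $f$ is radial in $w$, the term of order $\sigma$ is absent
from $\cL f$. Passing to the limit and averaging over rotations, we obtain
  $$\int\big(\tfrac12\Delta f-\alpha\xi\,\partial_\xi f-a\,w\cdot\nabla_wf\big)\,d\mu_\infty=0.$$
By symmetry this holds for all $f\in C_c^\infty(\R\times\C)$. So $\mu_\infty$ is the stationary
law of this Ornstein--Uhlenbeck operator, with density proportional to $e^{-\alpha\xi^2-a|w|^2}$.
Finally, for radial $F\in C_c^\infty(\C)$, equation \eqref{ODE} reduces to
$\frac12\partial_\xi^2\nu_\xi(F)=\partial_\xi\nu_\xi(b_0F)-\nu_\xi(E_F)$, where $\nu_\xi(F)$,
$\nu_\xi(b_0F)$ and $\nu_\xi(E_F)$ are uniformly bounded. Hence the functions $\nu_\xi(F)$ are
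equi-Lipschitz in $\xi$. Their weak convergence is then locally uniform, and \eqref{marginal} follows.
\end{proof}

On the finer scale $\zeta$, the phase of $q$ averages out.

\begin{lemma}\label{average}
Let $G(w,v)$ be real and invariant, with $|v|^2G$ admissible. Then for $0<L\leq\infty$,
  $$\sigma^{-1/5}\int_{\{|\zeta|\leq L\}}\Sigma^2G\,d\nu\ \to\
  \frac{\alpha^2}2\,m_0(|q|^2G)\int_{-L}^L|U'|^2\,d\zeta.$$
For $L=\infty$ the limit equals $\kappa^2m_0(|q|^2G)$.
\end{lemma}

\begin{proof}
With $\xi=\sigma^{-1/3}\zeta$, the left-hand side is
  $$\frac{\alpha^2}2\int_{-L}^L\Big[|U'(\zeta)|^2\,\nu_\xi(|q|^2G)
  +\re\big(U'(\zeta)^2\,\nu_\xi(q^2G)\big)\Big]d\zeta.$$
The first term has the stated limit, by \eqref{convergence} and \eqref{density}. It remains to
show that the uniformly bounded functions $\zeta\mapsto\nu_\xi(q^2G)$ tend to zero weakly$*$.
The function $q^2G$ is admissible and of type 2. Divide \eqref{ODE} for this function by
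$\sigma^{2/3}$. Since $|\Sigma|\leq C\sigma^{4/15}|q|$ and $\varrho^{-1}\leq\sigma^{1/3}$, any weak$*$
limit $z(\zeta)$ is a bounded solution of $\frac12z''+2i\zeta z=0$. Then $(|z|^2)''=2|z'|^2$, so
$|z|^2$ is convex and bounded, hence constant. Thus $z'=0$, and the equation forces $z=0$.
The last assertion follows from \eqref{ubounds}.
\end{proof}

Let $\tau_l$, $l\geq0$, be the first passage process of a standard real Brownian motion. It is a
subordinator with L\'evy measure $n(dt)=(2\pi t^3)^{-1/2}dt$, and
  \begin{equation}\label{exponent}
  \int_0^\infty(1-e^{-st})\,n(dt)=\sqrt{2s},\qquad \re s\geq0.
  \end{equation}
We set
  $$\cJ F=\int_0^\infty(F\circ T_t-F)\,n(dt),\qquad \cG=\cD+\cJ.$$

\begin{proposition}[The limit equation]\label{limit-eq}
For every $\eta$ and every bounded measurable $F$,
  \begin{equation}\label{representation}
  m_\eta(F)=\E\,m_0\big(F\circ T_{\tau_{|\eta|}}\big).
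  \end{equation}
Moreover, $m_0(\cG F)=0$ for all $F\in C_c^\infty(\C\times S^2)$.
\end{proposition}

\begin{proof}
Let $F\in C_c^\infty(\C\times S^2)$ be real and invariant. By \eqref{coefficients} and
\eqref{density}, the integral of $|g_\sigma|\,d\eta$ over $\{|\zeta|>L\}$ is at most $CL^{-3}$.
Lemma \ref{average} thus shows that $g_\sigma\,d\eta\to m_0(\cD F)\,\delta_0$. Using
\eqref{errors}, we pass to the limit in \eqref{ODE-eta}:
  \begin{equation}\label{ODE-limit}
  \tfrac12\partial_\eta^2m_\eta(F)+m_\eta(\cS F)+m_0(\cD F)\,\delta_0=0.
  \end{equation}
Averaging over rotations extends this to all $F\in C_c^\infty(\C\times S^2)$.

Applied to $F\circ T_t$, equation \eqref{ODE-limit} shows that the bounded continuous function
$(\eta,t)\mapsto m_\eta(F\circ T_t)$ is a classical solution of
$(\partial_t+\frac12\partial_\eta^2)f=0$ on $\{\eta\neq0\}$. It\^o's formula, for a Brownian motion
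started at $\eta$ and stopped at zero, gives \eqref{representation} for smooth $F$, hence for all
bounded measurable $F$. By \eqref{representation}, the one-sided derivatives of $m_\eta(F)$ at
$\eta=0$ are $\pm m_0(\cJ F)$. The Dirac masses in \eqref{ODE-limit} must cancel, so
$m_0(\cJ F)+m_0(\cD F)=0$.
\end{proof}

The next step carries the exponent from the original variables to the limit problem.

\begin{proposition}[Convergence of the exponents]\label{limit-exp}
Along the subsequence of Lemma \ref{compact},
  $$\sigma^{-1/5}\lambda(\nu)\to m_0(\cG\log|v|).$$
\end{proposition}

\begin{proof}
To control the region of large $\eta$, we measure $v$ in a norm which depends on $\eta$. Write
$\<\eta\>=(1+\eta^2)^{1/2}$ and
  $$N=\big(P^2+\<\eta\>^{-4}|q|^2\big)^{1/2},\qquad \Psi(\eta,v)=\log N.$$
For fixed $\sigma$, the function $\Psi-\log|(p,q)|$ is admissible. Hence
$\lambda(\nu)=\int\cL\Psi\,d\nu$. By \eqref{SDE-new},
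  \begin{align*}
  \cL\Psi&=\sigma^{2/5}\big(\tfrac12\Psi_{\eta\eta}+\cS\Psi\big)+\tfrac12\Sigma^2\Psi_{PP}+\mathcal R,\\
  \mathcal R&=\sigma^{1/5}\big(b_0\Psi_\eta+\Sigma\Psi_{\eta P}\big)+(a_1P+a_2)\Psi_P+a_3\cdot\nabla_q\Psi.
  \end{align*}
We have $|P|\leq N$, $|q|\leq\<\eta\>^2N$, and
  \begin{gather*}
  |\Psi_P|\leq N^{-1},\qquad |\Psi_{PP}|\leq N^{-2},\qquad |\nabla_q\Psi|\leq\<\eta\>^{-2}N^{-1},\\
  |\Psi_\eta|\leq2|\eta|\<\eta\>^{-2},\qquad |\Psi_{\eta\eta}|\leq C\<\eta\>^{-2},\qquad
  |\Psi_{\eta P}|\leq C\<\eta\>^{-1}N^{-1}.
  \end{gather*}
Also, $c\sigma^{1/5}\varrho\leq\<\eta\>\leq1+\sigma^{1/5}\varrho$. We treat the three terms of
$\cL\Psi$ in reverse order.

(i) These bounds and \eqref{coefficients} give
$|\mathcal R|\leq CH^2(\varrho^{-1}+\sigma^{-1/5}\varrho^{-2})$. By \eqref{integrals},
  $$\int|\mathcal R|\,d\nu\leq C\sigma^{2/15}=o(\sigma^{1/5}).$$

(ii) Similarly, $\Sigma^2|\Psi_{PP}|\leq C(1+\sigma^{-4/5}\varrho^{-4})$. The region $\{|\zeta|>L\}$
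therefore contributes at most $C+C\sigma^{1/5}L^{-3}$ to the integral of this term. On
$\{|\zeta|\leq L\}$ we have $|\eta|\leq L\sigma^{-2/15}$, so $\Psi_{PP}-\partial_P^2\log|v|\to0$
uniformly for $|v|=1$. Applying Lemma \ref{average} and then letting $L\to\infty$, we find
  $$\sigma^{-1/5}\int\tfrac12\Sigma^2\Psi_{PP}\,d\nu\to m_0(\cD\log|v|).$$

(iii) The function $F_\eta=\frac12\Psi_{\eta\eta}+\cS\Psi$ is invariant and satisfies
$|F_\eta|\leq C(1+|w|)\<\eta\>^{-2}$. Moreover, $F_\eta/(1+|w|)$ depends continuously on $\eta$ in
the supremum norm. By \eqref{density}, \eqref{convergence} and \eqref{representation},
  $$\sigma^{1/5}\int F_\eta\,d\nu\to\int_\R m_\eta(F_\eta)\,d\eta
  =m_0\Big(2\int_0^\infty\E\,F_\eta\circ T_{\tau_\eta}\,d\eta\Big).$$
It remains to identify the function in parentheses with $\cJ\log|v|$.

Fix $(w,v)$ and let $\Phi(\eta,t)=\Psi(\eta,P,q+itwP)$; constants may now depend on $(w,v)$. Then
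$F_\eta\circ T_t=\frac12\Phi_{\eta\eta}+\Phi_t$ and $|\Phi|\leq C\log(2+\eta+t)$. The density
$h(\eta,t)=\eta(2\pi t^3)^{-1/2}e^{-\eta^2/2t}$ of $\tau_\eta$ solves $h_{\eta\eta}=2h_t$. Put
  $$I(\eta)=\int_0^\infty(h_\eta\Phi-h\Phi_\eta)\,dt,\qquad\eta>0.$$
Integration by parts in $t$ gives $I'(\eta)=-2\,\E\,F_\eta\circ T_{\tau_\eta}$. By scaling,
$I(\eta)=O(\eta^{-1}\log\eta)$ as $\eta\to\infty$. Since $\int_0^\infty h_\eta\,dt=0$, we may replace
$\Phi$ by $\Phi(\eta,t)-\Phi(\eta,0)$ in the first term of $I$. For $\eta\leq1$ this difference is
bounded by $C\min\{t,\log(2+t)\}$. Furthermore $|h_\eta|\leq Ct^{-3/2}$, $|\Phi_\eta|\leq2\eta$, and
$h_\eta\to(2\pi t^3)^{-1/2}$ as $\eta\to0$. Dominated convergence yields $I(0+)=\cJ\log|v|$, as required.
\end{proof}

In the limit problem, $w$ is only a parameter. Fix $w\neq0$, put $R=|w|$, and write
$q=(w/R)(q_1+iq_2)$. In the coordinates $v=(q_1,q_2,P)$,
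  $$T_tv=(q_1,\,q_2+RtP,\,P),\qquad \cD=\frac{\kappa^2}2(q_1^2+q_2^2)\,\partial_P^2.$$
In the next two statements, $m$ is a probability measure on $S^2$ such that
  \begin{equation}\label{m}
  m(\cG F)=0\quad\mbox{for all }F\in C^\infty(S^2).
  \end{equation}
We first eliminate $q_1$, using that the limit flow preserves area in the $(q_2,P)$-plane.
Related results for affine recursions are due to Bougerol and Picard \cite{BP92}.

\begin{lemma}\label{plane}
The measure $m$ is carried by the circle $\{q_1=0\}$.
\end{lemma}

\begin{proof}
Let $Z^1,Z^2$ be Brownian motions, independent of each other and of $\tau$. The operator $\cG$
generates the linear SDE
  \begin{equation}\label{Levy}
  dq_1=0,\qquad dq_2=RP\,d\tau_l,\qquad dP=\kappa\,(q_1\,dZ^1_l+q_2\,dZ^2_l).
  \end{equation}
Each of the three noises acts by a shear, so the solution matrix has determinant one. The
direction of the solution is a Feller process on $S^2$.

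We recall two facts about Feller semigroups. A dense subspace of the domain of the generator
which is preserved by the semigroup is a core, and a probability measure which annihilates the
generator on a core is invariant \cite[Propositions 1.3.3 and 4.9.2]{EK86}. If the jumps of $\tau$
larger than 1 are deleted, the solution matrix and its inverse have all moments. The corresponding
semigroup then preserves $C^\infty(S^2)$, which is thus a core. Restoring the large jumps adds a
bounded operator to the generator and leaves the cores unchanged. Hence, by \eqref{m}, the
measure $m$ is invariant for the direction of \eqref{Levy}.

Let $M_l$ be the $2\times2$ solution matrix for $(q_2,P)$ when $q_1=0$. It has determinant one
and depends only on $(\tau,Z^2)$. With $e=(0,1)^\top$, the general solution is
  $$(q_2,P)_l^\top=M_l\Big[(q_2,P)_0^\top+\kappa q_1\int_0^lM_{s-}^{-1}e\,dZ^1_s\Big].$$
Fix an initial vector with $q_1\neq0$. Conditionally on $(\tau,Z^2)$, the vector $(q_2,P)_l/q_1$
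is Gaussian, and its covariance matrix has determinant $\kappa^4\det C_{0,l}$, where
  $$C_{j,l}=\int_j^l(M_s^{-1}e)(M_s^{-1}e)^\top ds.$$
Since $\det M_j=1$, the variables $\det C_{j,j+1}$, $j=0,1,\ldots$, are independent and
identically distributed. They are a.s.\ positive, because the line spanned by the c\`adl\`ag
process $M_s^{-1}e$ changes at every jump of $\tau$. Minkowski's determinant inequality gives
  $$(\det C_{0,l})^{1/2}\geq\sum_{j=0}^{l-1}(\det C_{j,j+1})^{1/2}\to\infty\quad\mbox{a.s.}$$
as $l\to\infty$ through the integers. So the supremum of the conditional density tends to zero,
and $\P(|(q_2,P)_l|\leq L|q_1|)\to0$ for every $L$. When $q_1=0$ this probability vanishes. By
invariance, $m(|(q_2,P)|\leq L|q_1|)=0$ for every $L$.
\end{proof}

\begin{proposition}[The exponent of the limit problem]\label{value}
We have $m(\cG\log|v|)=c_*(\kappa R)^{2/5}$.
\end{proposition}

\begin{proof}
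The values of $\cG F$ on $\{q_1=0\}$ depend only on the restriction of $F$ to this plane. By Lemma
\ref{plane} we may therefore work in the variables $(q_2,P)$. Put
  $$Y=q_2/P,\qquad f(k)=\int_{\{P\neq0\}}e^{ikY}\,dm,\quad k\geq0.$$

(i) We derive an equation for $f$. For $s>0$ let $L_s=\log(sP-iq_2)$. The function $\cG L_s$ is
well defined if the branch is followed continuously along the shear. The difference $L_s-L_1$ is a
smooth single-valued function on the circle, since $(sP-iq_2)/(P-iq_2)$ has positive real part.
By \eqref{m}, the number $\theta=\kappa^{-2}m(\cG L_s)$ is independent of $s$. Taking $s=1$ gives
  \begin{equation}\label{theta}
  m(\cG\log|v|)=\kappa^2\re\theta.
  \end{equation}
If $P=0$, then $\cD L_s=\kappa^2s^2/2$ and $\cJ L_s=0$. If $P\neq0$, differentiation, Frullani's
integral and \eqref{exponent} yield
  \begin{align*}
  \cD L_s&=\frac{\kappa^2s^2}2\Big(1-\frac s{s-iY}\Big)^2
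  =\frac{\kappa^2}2\Big[s^2+\int_0^\infty(s^4k-2s^3)\,e^{-(s-iY)k}\,dk\Big],\\
  \cJ L_s&=\int_0^\infty e^{-(s-iY)k}\int_0^\infty(1-e^{iRtk})\,n(dt)\,\frac{dk}k
  =\sqrt{-2iR}\int_0^\infty e^{-(s-iY)k}\,\frac{dk}{\sqrt k}.
  \end{align*}
Setting $\gamma=\kappa^{-2}\sqrt{8R}\,e^{-i\pi/4}$ and integrating against $m$, we obtain
  $$2\theta=s^2+\int_0^\infty\big(s^4k-2s^3+\gamma k^{-1/2}\big)f(k)\,e^{-sk}\,dk,\qquad s>0.$$
Divide by $s^4$. Uniqueness of the Laplace transform gives
  \begin{equation}\label{Volterra}
  \frac{\theta k^3}3=k+kf(k)-2\int_0^kf(j)\,dj+\frac\gamma6\int_0^k(k-j)^3\,\frac{f(j)}{\sqrt j}\,dj.
  \end{equation}
Thus $f$ is smooth on $(0,\infty)$, and two differentiations lead to
  \begin{equation}\label{second}
  kf''(k)=2\theta k-\gamma\int_0^k(k-j)\,\frac{f(j)}{\sqrt j}\,dj.
  \end{equation}
As $|f|\leq1$, the functions $f'$, $f''$ and $(kf'')'$ are bounded near zero and grow at most
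polynomially. Differentiating \eqref{Volterra} once and letting $k\to0$ gives $f(0)=1$. Together
with \eqref{second}, this shows that
  \begin{equation}\label{fourth}
  (kf'')''=-\gamma k^{-1/2}f,\qquad f(0)=1,\qquad (kf'')'(0+)=2\theta.
  \end{equation}

(ii) We construct a decaying solution of the same differential equation. Let
  $$\varphi(z)=\frac{\Gamma(z)\,\Gamma(z+\frac25)\,\Gamma(z+\frac45)}{\Gamma(\frac35-z)},\qquad
  g(k)=\frac1{2\pi i}\int_{\re z=1}\varphi(z)\,t^{-z}\,dz,$$
where $t=(2/5)^4\gamma k^{5/2}$ and $\arg t=-\pi/4$. By Stirling's formula, $\varphi$ decays in vertical
strips like $e^{-\pi|\im z|}$ up to a power of $|\im z|$. We may therefore differentiate under the
integral and move the contour. Moving it to the right shows that $g$ and all its derivatives decay
faster than any power as $k\to\infty$.

The operator $k^3\partial_k^2\,k\,\partial_k^2$ multiplies $k^n$ by $n(n-1)^2(n-2)$. Hence it
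multiplies $t^{-z}$ by $(5/2)^4z(z+\frac25)^2(z+\frac45)$. Since
  $$\varphi(z+1)=-z\big(z+\tfrac25\big)^2\big(z+\tfrac45\big)\varphi(z),$$
we get $k^3(kg'')''=-(5/2)^4t\,g$, that is, $(kg'')''=-\gamma k^{-1/2}g$.

Moving the contour to $\re z=-9/10$, we cross simple poles at $0$, $-2/5$ and $-4/5$. This gives
  $$g(k)=g_0+g_1k+g_2k^2+O(k^{9/4}),\qquad k\to0,$$
and the expansion may be differentiated term by term. The residues we need are
  $$g_0=\frac{\Gamma(\frac25)\Gamma(\frac45)}{\Gamma(\frac35)},\qquad
  g_2=\frac{\Gamma(-\frac45)\Gamma(-\frac25)}{\Gamma(\frac75)}\Big(\frac25\Big)^{\frac{16}5}\gamma^{\frac45}
  =\frac12\Big(\frac25\Big)^{\frac15}\frac{\Gamma(\frac15)\Gamma(\frac35)}{\Gamma(\frac25)}\,\gamma^{\frac45}.$$

(iii) Since $f$ and $g$ solve the same equation, the expression
  $$(kf'')'g-kf''g'+kg''f'-(kg'')'f$$
has zero derivative on $(0,\infty)$. It tends to 0 at infinity and, by \eqref{fourth}, to
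$2\theta g_0-2g_2$ at zero. Hence $\theta=g_2/g_0$. Finally,
$\kappa^2\re\gamma^{4/5}=(8\kappa R)^{2/5}\cos(\pi/5)$, and the assertion follows from \eqref{theta}
and \eqref{constant}.
\end{proof}

It remains to put these results together.

\begin{proof}[Proof of Theorem \ref{main}]
Take any sequence $\sigma\to\infty$ and any $\nu^\sigma\in\cM_\sigma$, and pass to the subsequence
of Lemma \ref{compact}. The operator $\cG$ commutes with multiplication by functions of $w$. By
Proposition \ref{limit-eq} and the separability of $C^2(S^2)$, the conditional law of the direction
given $w$ under $m_0$ satisfies \eqref{m} for a.e.\ $w$. Propositions \ref{limit-exp} and
\ref{value}, together with \eqref{marginal}, now give
  $$\sigma^{-1/5}\lambda(\nu^\sigma)\to c_*\kappa^{2/5}\sqrt{\frac\alpha\pi}
  \int_\C|w|^{2/5}\,\frac a\pi\,e^{-a|w|^2}\,dw
  =c_*\sqrt{\frac\alpha\pi}\,\Big(\frac{\pi\alpha^2}a\Big)^{\frac15}\Gamma\Big(\frac65\Big)=K.$$
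The sequence and the measures were arbitrary, so
  \begin{equation}\label{uniform}
  \lim_{\sigma\to\infty}\ \sup_{\nu\in\cM_\sigma}\big|\sigma^{-1/5}\lambda(\nu)-K\big|=0.
  \end{equation}
Assertion (i) follows from Lemma \ref{FK}.

By \eqref{uniform}, there is $\sigma_0$ such that $\lambda(\nu)>0$ for all $\nu\in\cM_\sigma$ when
$\sigma\geq\sigma_0$. Proposition \ref{twopoint} then yields \eqref{nosync}. By Fatou's lemma, for
every $\eps>0$ the upper limit in \eqref{nosync} is at least $\P(|X_t(x)-X_t(y)|\to0)$, so this
probability is zero. Relation \eqref{nosync} also rules out convergence of $|X_t(x)-X_t(y)|$ to
zero in probability, and with it both synchronization and weak synchronization.
\end{proof}

\end{document}
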